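\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vU}{\mathfrak{U}}
\newcommand{\vV}{\mathfrak{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\Prod}{\mathop{\bigcirc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Non-verbal associative products of groups]{Non-verbal associative products of groups and Mal'tsev's problem for finite groups}
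\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study associative operations on groups which lie between the free product and the direct product. Our first main result is that an associative polyverbal operation, in the sense of Golovin, need not be a verbal product. There are continuum many counterexamples, all preserving finiteness and all having the same values on abelian groups. In the opposite direction, an associative polyverbal operation always has the same nilpotent quotients as a verbal product. Our second main result is that on finite groups, the direct product is the only associative functorial operation which satisfies Mal'tsev's postulate on subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The free product and the direct product of groups are both associative, and both are compatible with passing to subgroups and to quotients of the factors. Kurosh asked whether there are other operations with the basic formal properties of these two. Golovin \cite{Gol50} answered with the nilpotent products, and Moran \cite{Mor56} showed that these are instances of a general construction, the \emph{verbal product} attached to a variety of groups. Verbal products are associative and functorial. They also satisfy \emph{Mac Lane's postulate}: imposing relations on the factors and then forming the product gives the same group as forming the product and then imposing the relations.

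The functorial operations which satisfy Mac Lane's postulate are Golovin's \emph{polyverbal} operations \cite{Gol63a,Gol63b}. They are defined by identities in which each variable ranges over a single factor. Such operations are easy to write down, but associativity is a severe restriction on them, and Golovin's theory leaves one with
\begin{question}\label{q:golovin}
Is every associative polyverbal operation a verbal product?
\end{question}
In categorical terms, this asks whether the verbal products account for all symmetric monoidal structures on groups, intermediate between the coproduct and the product, that are defined by equations. The closest earlier work known to us is that of Matsedonskaya \cite{Mat66,Mat68}, who gave a necessary and sufficient condition for an associative polyverbal operation to be verbal. We know of no earlier example in which it fails.

Our first main result, theorem(\ref{thm:nonverbal}), answers question(\ref{q:golovin}) in the negative. For two factors the simplest example is
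\[ A \circ B = F\big/\, C'\,C^2\,[C,F^3]\,\ncl{[A^3,B^3]}, \]
where $F=A*B$ and $C$ is the kernel of $F \to A \times B$. In general one has an operation for each variety of finite exponent $e$ and each prime not dividing $e$. Varying these data gives continuum many associative polyverbal operations which cannot be told apart on abelian groups, whereas a verbal product is determined by its values on those groups. The use of two different primes in these examples is reflected in theorem(\ref{thm:nilpotent}), which says that no counterexample can be detected by nilpotent quotients.

Compatibility with subgroups is expressed by \emph{Mal'tsev's postulate}: subgroups of the factors generate their own product. Mal'tsev asked for an associative operation with this property, other than the free and direct products. There are many non-associative ones, see \cite{AB71} and the survey \cite{GB73}. Associative ones were constructed by Adian \cite{Adi76} for groups without involutions, and then by Ol'shanskii \cite{Ols89} and Ivanov \cite{Iva92}. These constructions use the methods developed for the Burnside problem, and in general they make infinite groups out of finite factors. By contrast, nilpotent products preserve finiteness but fail Mal'tsev's postulate, and the product of Gheysens and Monod \cite{GM22} preserves finiteness but is not associative. One is thus led to
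\begin{question}\label{q:maltsev}
Is there an associative functorial operation on finite groups, other than the direct product, which satisfies Mal'tsev's postulate?
\end{question}
Our examples come close, since for any given $e$ one of them preserves finiteness and satisfies Mal'tsev's postulate for all groups of exponent dividing $e$. Nevertheless our second main result, theorem(\ref{thm:finite}), is that the answer is no. Its proof uses the classification of finite simple groups, though only through the solubility of their outer automorphism groups.

We do not settle whether, on the class of all groups, there is an associative operation besides the free and direct products which satisfies the postulates of both Mac Lane and Mal'tsev. What we prove, in theorem(\ref{thm:monster}), is that any such operation produces a finitely generated infinite simple group satisfying a non-trivial law.

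The sections are arranged as follows. Section(\ref{sec:review}) recalls the definitions, and section(\ref{sec:nonverbal}) constructs the non-verbal operations. In section(\ref{sec:variety}) we attach a variety to each associative polyverbal operation, and compare the operation with the corresponding verbal product. Section(\ref{sec:maltsev}) treats Mal'tsev's postulate.

\emph{Notation and terminology}. We write $[a,b]=aba^{-1}b^{-1}$, and $\ncl{S}$ for the normal closure of $S$. For a group $G$, the derived subgroup is $G'$, the subgroup generated by $n$-th powers is $G^n$, and the lower central series is $\gamma_j(G)$. The verbal subgroups of $G$ for varieties $\vU$ and $\vV$ are $U(G)$ and $V(G)$. The letters $\Phi,\Phi_1,\Phi_2,\ldots$ denote free groups of countably infinite rank. All wreath products are regular, so that $\Z/r \wr D = \F_r[D] \rtimes D$ for $D$ finite and $r$ prime. Maps are composed by juxtaposition, the symbol $\circ$ being reserved for operations.

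\section{Review of operations on groups}
\label{sec:review}

For a family of groups $\bA=(A_i)_{i \in I}$, let $F(\bA)$ be its free product. The \emph{cartesian subgroup} $C(\bA)$ is the kernel of the map from $F(\bA)$ to the restricted direct product $\bigoplus_i A_i$. It is the normal closure of the $[A_i,A_j]$ with $i \neq j$. For two factors $A$ and $B$ it is a free group, with basis the $[a,b]$ for $1 \neq a \in A$ and $1 \neq b \in B$ (\cite{Ser80}, chapter I, section 1.3).

\begin{definition}\label{def:operation}
An \emph{operation} assigns to each family $\bA$ a normal subgroup $N(\bA)$ of $F(\bA)$ contained in $C(\bA)$, compatibly with isomorphisms of the factors and with reindexing. We write $\Prod_i A_i = F(\bA)/N(\bA)$, and $A \circ B$ for two factors. The operation is
\begin{enumerate}
\item \emph{associative} when for each partition $I=\coprod_j I_j$, the kernel of the surjection $F(\bA) \to \Prod_j(\Prod_{i \in I_j} A_i)$ is $N(\bA)$;
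\item \emph{functorial} when each family of homomorphisms $A_i \to B_i$ maps $N(\bA)$ into $N(\bB)$.
\end{enumerate}
It satisfies \emph{Mac Lane's postulate} when each family of surjections $A_i \to B_i$ maps $N(\bA)$ onto $N(\bB)$. It satisfies \emph{Mal'tsev's postulate} when $N(\bB)=N(\bA) \cap F(\bB)$ for each family of subgroups $B_i \leq A_i$.

An \emph{operation on finite groups} is defined in the same way for finite families of finite groups, with the requirement that $\Prod_i A_i$ be finite.
\end{definition}

In the literature the condition $N(\bA) \leq C(\bA)$ is expressed by calling the operation \emph{regular} or \emph{neutral}. It ensures that each factor is a retract of the product. So for an associative operation the product of a subfamily is a subgroup of the whole product, and trivial factors may be inserted or deleted. Since an element of $F(\bA)$ involves only finitely many factors, an associative operation is determined by its values on pairs of groups.

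The \emph{verbal product} of a variety $\vV$ is the operation $N(\bA)=V(F(\bA)) \cap C(\bA)$. It is associative \cite{Mor56}.

A \emph{polyword} is an element of $\Phi_1 * \Phi_2 * \cdots$. Its \emph{values} in $F(\bA)$ are its images under the homomorphisms which send each $\Phi_s$ either to $1$ or into one of the factors, with different $\Phi_s$ going to different factors. An operation is \emph{polyverbal} when there is a set $W$ of polywords such that each $N(\bA)$ is the normal closure of the values of $W$. We need the following case of Golovin's characterisation of these operations \cite{Gol63a,Gol63b}.

\begin{lemma}\label{lem:polyverbal}
An associative operation is polyverbal iff it is functorial and satisfies Mac Lane's postulate. In this case $N(A,B)$ is the set of values of the elements of $N(\Phi_1,\Phi_2)$, with $\Phi_1$ mapped into $A$ and $\Phi_2$ into $B$.
\end{lemma}
\begin{proof}
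Values of polywords are preserved by homomorphisms of the factors and can be lifted along surjections, which gives one implication. For the other take $W=N(\Phi_1,\Phi_2,\ldots)$. Its values lie in $N(\bA)$ by functoriality. Conversely, choose free groups $P_i$ surjecting onto the $A_i$. An element of $N(\bA)$ lifts to some $w \in N((P_i)_i)$, and $w$ involves finitely many basis elements. Retracting onto the subgroups that these generate, and using functoriality, shows that $w$ is a value of an element of $W$. The same argument for two factors gives the last statement.
\end{proof}

\section{Non-verbal associative operations}
\label{sec:nonverbal}

\subsection{Overview}
The operation $F/C'C^p$, for $p$ a prime, is polyverbal and satisfies Mal'tsev's postulate, but it is not associative. The obstruction is that in $(A \circ B) \circ H$, the cartesian subgroup of $A \circ B$ acts non-trivially on the cartesian subgroup of the outer product. To remove this action by equations, one needs to recognise the first of these subgroups inside $A \circ B$ without reference to the factors. We do so by observing that it is a $p$-group, and so lies in the verbal subgroup of any variety of exponent prime to $p$.

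Throughout this section $\vU$ is a variety of finite exponent $e>1$, and $p$ is a prime not dividing $e$.

\subsection{Admissible families}
Let $(A_i)_{i \in I}$ be a family of subgroups of some group. Write $G$ for the subgroup they generate, and $C$ for the normal closure in $G$ of the $[A_i,A_j]$ with $i \neq j$.

\begin{definition}\label{def:admissible}
The family $(A_i)_{i \in I}$ is \emph{admissible} when
\begin{enumerate}
\item[(A1)] $C$ is abelian and $C^p=1$;
\item[(A2)] $U(G)$ centralises $C$;
\item[(A3)] $U(A_i)$ and $U(A_j)$ commute elementwise for $i \neq j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:verbal-subgroup}
If \textnormal{(A1)} holds, then $U(G)$ is generated by $C$ and the $U(A_i)$. Thus given \textnormal{(A1)}, condition \textnormal{(A2)} says that each $U(A_i)$ centralises $C$.
\end{lemma}
\begin{proof}
The image of $C$ in $G/U(G)$ has exponent dividing both $p$ and $e$, and so $C \leq U(G)$. The group $G/C$ is a quotient of $\bigoplus_i A_i$, whose verbal subgroup is $\bigoplus_i U(A_i)$. Hence $U(G)/C=U(G/C)$ is generated by the images of the $U(A_i)$.
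\end{proof}

\begin{lemma}\label{lem:partition}
Let $I=\coprod_{j \in J} I_j$, and let $G_j$ be generated by the $A_i$ with $i \in I_j$. Then $(A_i)_{i \in I}$ is admissible iff the family $(G_j)_{j \in J}$ and all of the families $(A_i)_{i \in I_j}$ are admissible.
\end{lemma}
\begin{proof}
Write $C_j$ and $C_*$ for the analogues of $C$ for the families $(A_i)_{i \in I_j}$ and $(G_j)_{j \in J}$ respectively. These are subgroups of $C$. Modulo $C_*$ the $G_j$ commute with one another, and $C_j$ is normal in $G_j$. So the subgroup generated by $C_*$ and the $C_j$ is normal in $G$. It contains every $[A_i,A_{i'}]$ with $i \neq i'$, and is therefore equal to $C$.

Suppose that $(A_i)_{i \in I}$ is admissible. Its subfamilies are then clearly admissible, and $(G_j)_{j \in J}$ satisfies (A1) and (A2). For (A3) let $j \neq k$. By lemma(\ref{lem:verbal-subgroup}), $U(G_j)$ is generated by $C_j$ and the $U(A_i)$ with $i \in I_j$, and similarly for $U(G_k)$. Now $C_j$ and $C_k$ are centralised by all of $U(G)$, and $U(A_i)$ commutes with $U(A_{i'})$ for $i \in I_j$ and $i' \in I_k$. Thus $U(G_j)$ and $U(G_k)$ commute.

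Conversely, suppose that $(G_j)_{j \in J}$ and the $(A_i)_{i \in I_j}$ are admissible. By lemma(\ref{lem:verbal-subgroup}) we have $C_j \leq U(G_j)$. For each $k$, the subgroup $U(G_k)$ centralises
\begin{itemize}
\item $C_*$, by (A2) for $(G_j)_{j \in J}$;
\item $C_k$, by (A2) for $(A_i)_{i \in I_k}$;
\item $C_j$ for $j \neq k$, by (A3) for $(G_j)_{j \in J}$.
\end{itemize}
So $U(G_k)$ centralises $C$, and in particular $C_k$ is central in $C$. Thus $C$ is generated by pairwise commuting abelian subgroups of exponent dividing $p$, which gives (A1). Each $U(A_i)$ lies in some $U(G_k)$, so (A2) follows from lemma(\ref{lem:verbal-subgroup}). Finally, (A3) holds for two indices in the same block by admissibility of that block, and for indices in different blocks by (A3) for $(G_j)_{j \in J}$.
\end{proof}

\subsection{The theorem and its proof}
For a family $\bA$, with $F=F(\bA)$ and $C=C(\bA)$, define
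\begin{equation}\label{eq:N}
N_{\vU,p}(\bA) = C'\,C^p\,[C,U(F)]\,\ncl{[U(A_i),U(A_j)] : i \neq j}.
\end{equation}
This is a normal subgroup of $F$ contained in $C$, and so it defines an operation.

\begin{theorem}\label{thm:nonverbal}
Let $\vU$ be a variety of finite exponent $e>1$, and let $p$ be a prime not dividing $e$. The operation $N_{\vU,p}$ has the following properties.
\begin{enumerate}
\item It is associative and polyverbal.
\item The product of finitely many finite groups is finite.
\item If all the $A_i$ lie in $\vU$, then $N_{\vU,p}(\bA)=C'C^p$, and Mal'tsev's postulate holds for all families of subgroups of the $A_i$.
\item If $\vU$ contains a non-abelian group, then it is not a verbal product.
\end{enumerate}
\end{theorem}
\begin{proof}
(1): A homomorphism $\varphi$ out of $F$ kills $N_{\vU,p}(\bA)$ iff the family $(\varphi A_i)_i$ is admissible. Given a partition of $I$, it follows that $\varphi$ factors through $\Prod_j(\Prod_{i \in I_j}A_i)$ iff each $(\varphi A_i)_{i \in I_j}$ is admissible and the subgroups generated by these blocks form an admissible family. By lemma(\ref{lem:partition}) the two conditions on $\varphi$ are equivalent, and so the operation is associative. A family of homomorphisms $A_i \to B_i$ maps each of $C$, $U(F)$ and $U(A_i)$ into its counterpart for $\bB$, and onto it when the homomorphisms are surjective. The same is then true of (\ref{eq:N}), and lemma(\ref{lem:polyverbal}) applies.

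(2): In this case $C$ has finite index in the finitely generated group $F$. So $C$ is finitely generated, and $C/C'C^p$ is finite.

(3): Since $F/C \in \vU$ we have $U(F) \leq C$, and moreover $U(A_i)=1$. Thus (\ref{eq:N}) reduces to $C'C^p$, and the same holds for a family $\bB$ of subgroups. Let $X(\bA)$ be the graph whose vertices are the elements $g \in \bigoplus_i A_i$ and the pairs $(i,gA_i)$, with an edge from $g$ to $(i,gA_i)$ for each $g$ and $i$. It is the quotient of the Bass--Serre tree of $F$ by the free action of $C$, so that $C/C'C^p = H_1(X(\bA);\F_p)$, naturally in $\bA$. The graph $X(\bB)$ is a subgraph of $X(\bA)$, and the inclusion of a subgraph is injective on $H_1$. As $\bigoplus_i B_i \to \bigoplus_i A_i$ is injective as well, so is $\Prod_i B_i \to \Prod_i A_i$.

(4): Let $A \in \vU$ be non-abelian, and suppose that the operation is the verbal product of a variety $\vV$. Consider two copies of $A$, so that $F=A*A$, and $V(F) \cap C = C'C^p$ by (3). Take $b \neq 1$ in the second copy. If $a \neq 1$ lay in the subgroup $V(A)$ of the first copy, then $[a,b]$ would be a member of a basis of $C$ lying in $V(F) \cap C=C'C^p$, which is impossible. So $V(A)=1$. It follows that the codiagonal $A*A \to A$ kills $V(F)$, and hence kills $C^p$. But it maps $C$ onto $A'$, and $(A')^p=A'$ since $p$ is prime to the exponent of $A$. Thus $A'=1$, a contradiction.
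\end{proof}

The example in the introduction is the case where $p=2$ and $\vU$ consists of all groups of exponent dividing $3$. For the next result we use Ol'shanskii's theorem \cite{Ols70} that for a suitable $e$ there are continuum many varieties of exponent dividing $e$.

\begin{corollary}\label{cor:continuum}
There are continuum many associative polyverbal operations which are not verbal, which preserve finiteness, and which all take the same value on each family of abelian groups.
\end{corollary}
\begin{proof}
Replacing $e$ by a divisor, we have continuum many varieties of exponent exactly $e$, and only one of them is abelian. Fix a prime $p$ not dividing $e$. If $\vU$ has exponent $e$ and $A_i$ is abelian, then $U(A_i)=A_i^e$. So by lemma(\ref{lem:verbal-subgroup}), admissibility of a family of abelian subgroups depends only on $e$ and $p$. The operations $N_{\vU,p}$ therefore agree on families of abelian groups.

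It remains to see that different varieties $\vU_1$ and $\vU_2$ of exponent $e$ give different operations. We may suppose that some group $A$ lies in $\vU_1$ but not in $\vU_2$. In $A*A$ take $1 \neq a \in U_2(A)$ in the first copy and $b \neq 1$ in the second. The element
\[ [a,[a,b]] = [a^2,b]\,[a,b]^{-2} \]
lies in $N_{\vU_2,p}(A,A)$ by (\ref{eq:N}). On the other hand $N_{\vU_1,p}(A,A)=C'C^p$. If $a^2 \neq 1$, then $[a^2,b]$ and $[a,b]$ are different members of a basis of $C$. If $a^2=1$, then $e$ is even and so $p$ is odd. In neither case does the displayed element lie in $C'C^p$.
\end{proof}

\section{The variety of an associative operation}
\label{sec:variety}

\subsection{Overview}
Given an operation, say that a group $H$ \emph{folds} when the codiagonal $H*H \to H$ factors through $H \circ H$. Abelian groups fold, since $N \leq C$. We use folding in two ways. It gives the variety whose verbal product is closest to a given associative polyverbal operation. It also shows that the normal closure of an abelian factor behaves as though it were an independent factor, and this is the main tool for the rest of the paper. That the folding objects form a category in which $\circ$ is the coproduct is an instance of an observation of Fox \cite{Fox76} about symmetric monoidal categories.

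\subsection{Folding}
The first lemma does not require Mac Lane's postulate. It holds, with the same proof, for operations on finite groups.

\begin{lemma}\label{lem:absorb}
Let $\circ$ be associative and functorial. Let $G=A \circ B$ with $B$ abelian, and let $K$ be the normal closure of $B$ in $G$. Given a homomorphism $u:Y \to G$ and elements $k_1,\ldots,k_n \in K$, there are a finite product $L=B \circ \cdots \circ B$ and a homomorphism $Y \circ L \to G$ which extends $u$, and under which the image of $L$ contains $k_1,\ldots,k_n$.
\end{lemma}
\begin{proof}
Folding $B$ gives a homomorphism
\[ \mu : G \circ B = A \circ (B \circ B) \longrightarrow A \circ B = G \]
which is the identity on $G$ and the inclusion on the new copy of $B$. Let $c_g$ be conjugation by $g \in G$. Then
\[ c_g\,\mu\,\big((c_g^{-1}u) \circ 1_B\big) : Y \circ B \longrightarrow G \]
extends $u$ and restricts to $c_g$ on $B$. Apply the same construction to this new homomorphism, and repeat. For any $g_1,\ldots,g_t \in G$ one obtains an extension of $u$ to $Y \circ B \circ \cdots \circ B$ which maps the $s$-th copy of $B$ onto $g_sBg_s^{-1}$. Finitely many of these conjugates generate a subgroup containing all the $k_i$.
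\end{proof}

Now let $\circ$ be associative and polyverbal, and let $\vV$ be the class of groups which fold. We call it \emph{the variety of the operation}. Part (3) of the next lemma gives a criterion for verbality, which should be compared with that of \cite{Mat68}. We include the proof and make no claim of novelty for it.

\begin{lemma}\label{lem:variety}
\begin{enumerate}
\item $\vV$ is a variety containing all abelian groups. Unless $\circ$ is the free product, $\vV$ is not the variety of all groups.
\item If $A,B \in \vV$, then $A \circ B$ lies in $\vV$ and is the coproduct of $A$ and $B$ in $\vV$.
\item For arbitrary $A$ and $B$, one has in $F=A*B$
\[ V(F) \cap C(A,B) = N(A,B)\,\Delta(A,B), \]
where $\Delta(A,B)=\ncl{[V(A),B],\,[A,V(B)]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): By lemma(\ref{lem:polyverbal}), a group folds iff it satisfies the elements of $N(\Phi_1,\Phi_2)$ as laws. If there is no non-trivial such element, then the same lemma shows that $\circ$ is the free product.

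(2): The group $A \circ B$ folds by means of
\[ (A \circ B) \circ (A \circ B) = (A \circ A) \circ (B \circ B) \longrightarrow A \circ B. \]
Homomorphisms from $A$ and $B$ to $H \in \vV$ extend to $A \circ B \to H \circ H \to H$, and the extension is unique since $A$ and $B$ generate.

(3): Write $N$, $C$ and $\Delta$ for the three subgroups of $F$. By Mac Lane's postulate, the quotient of $F$ by $N\ncl{V(A),V(B)}$ is $(A/V(A)) \circ (B/V(B))$, and by (2) this is $F/V(F)$. Modulo $\Delta$ both $V(A)$ and $V(B)$ are normal. Hence
\[ V(F) = N\ncl{V(A),V(B)} = N\,\Delta\,V(A)\,V(B). \]
Now $N\Delta \leq C$, and a product $ab$ with $a \in A$ and $b \in B$ lies in $C$ only when $a=b=1$. The result follows.
\end{proof}

Thus $A \circ B$ maps onto the verbal product of $A$ and $B$ for $\vV$, and the kernel is the image of $\Delta(A,B)$. By (2), the product of $n$ copies of $\Z$ is the free group of rank $n$ in $\vV$. So the operations of corollary(\ref{cor:continuum}) all have the same variety. It is metabelian, by (A1).

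\begin{example}\label{ex:heisenberg}
Take the operation of the introduction, let $A$ be the non-abelian group of order $27$ and exponent $3$, and let $B=\Z/3$. The cartesian subgroup is free of rank $26 \cdot 2$, and so $A \circ B$ has order $3^4 \cdot 2^{52}$ by theorem(\ref{thm:nonverbal})(3). The codiagonal maps $N(A,A)$ onto $A'$, whence $V(A)=A'$. In the corresponding verbal product $A'$ is therefore normal, with quotient $(A/A') \circ B$. So that product has order $3^4 \cdot 2^{16}$.
\end{example}

\subsection{Nilpotent quotients}

\begin{theorem}\label{thm:nilpotent}
Let $\circ$ be an associative polyverbal operation with variety $\vV$. For all $A$ and $B$, the kernel of the map from $A \circ B$ to the verbal product for $\vV$ is contained in $\bigcap_j \gamma_j(A \circ B)$. If $\Phi \circ \Z$ is residually nilpotent, then $\circ$ is the verbal product for $\vV$.
\end{theorem}
\begin{proof}
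Suppose first that $B$ is cyclic. Put $G=A \circ B$, and let $K$ and $R$ be the normal closures in $G$ of $B$ and $V(A)$ respectively. We claim that
\begin{equation}\label{eq:descent}
[R,M] \leq [R,[G,M]]
\end{equation}
for each normal subgroup $M$ of $G$ contained in $K$.

Let $v(x_1,\ldots,x_n)$ be a law of $\vV$, and let $(x_i)$ and $(y_i)$ be bases of $\Phi_1$ and $\Phi_2$. The element
\[ w = v(x_1,\ldots,x_n)^{-1}\, v(x_1y_1,\ldots,x_ny_n)\, v(y_1,\ldots,y_n)^{-1} \]
lies in both $V(\Phi_1*\Phi_2)$ and $C(\Phi_1,\Phi_2)$. So by lemma(\ref{lem:variety})(3) it lies in $N(\Phi_1,\Phi_2)\Delta(\Phi_1,\Phi_2)$.

Take $a_1,\ldots,a_n \in A$ and $k \in M$, and put $k_i=a_i^{-1}k^{-1}a_ik \in [G,M]$. Define $\varepsilon:\Phi_1*\Phi_2 \to G$ by $x_i \mapsto a_i$ and $y_i \mapsto k_i$ for $i \leq n$, sending the other basis elements to $1$. By lemma(\ref{lem:absorb}) with $Y=A$, the map $\varepsilon$ factors through a map $\Phi_1*\Phi_2 \to A \circ L$ which sends $\Phi_1$ into $A$ and $\Phi_2$ into $L$. Here $L \in \vV$ by lemma(\ref{lem:variety})(2). So $\varepsilon$ kills $N(\Phi_1,\Phi_2)$ and $V(\Phi_2)$, and it maps $\Delta(\Phi_1,\Phi_2)$ into $[R,[G,M]]$. Writing $\rho=v(a_1,\ldots,a_n)$ and noting that $a_ik_i=k^{-1}a_ik$, we obtain
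\[ \rho^{-1}k^{-1}\rho k = \varepsilon(w) \in [R,[G,M]]. \]
Thus modulo the normal subgroup $[R,[G,M]]$, the group $V(A)$ centralises $M$. Since $M$ is normal, so does $R$. This proves (\ref{eq:descent}).

Applying (\ref{eq:descent}) to $K$, $[G,K]$, $[G,[G,K]]$, and so on, shows that $[R,K] \leq \gamma_j(G)$ for all $j$. For general $B$, functoriality with respect to its cyclic subgroups gives $[V(A),B] \leq \gamma_j(A \circ B)$, and by symmetry the same holds for $[A,V(B)]$. The first statement now follows from lemma(\ref{lem:variety})(3).

If $\Phi \circ \Z$ is residually nilpotent, then $V(\Phi)$ commutes with $\Z$ in this group. By functoriality $V(A)$ commutes with $B$ in $A \circ B$ for all $A$ and $B$, so that $\Delta(A,B) \leq N(A,B)$. Hence $\circ$ agrees with the verbal product on pairs, and so on all families.
\end{proof}

\section{Mal'tsev's postulate and finite groups}
\label{sec:maltsev}

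\subsection{Overview}
The results of this section are all consequences of
\begin{proposition}\label{prop:key}
Let $\circ$ be an associative functorial operation, either on all groups or on finite groups. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\circ$ is a polyverbal operation on all groups, and is not the free product;
\item[(b)] $\Z/2 \circ \Z/2$ is finite.
\end{enumerate}
Then there is a finite simple non-abelian alternating group $A$ such that for every $B$, the images of $A$ and $B$ commute in every finite quotient of $A \circ B$.
\end{proposition}
The proof has two halves. In section(\ref{ssec:actions}) we show that whenever a suitable alternating group acts non-trivially on a finite group, the regular representation of a prescribed subgroup $D$ is involved in the action. In section(\ref{ssec:identities}) we use associativity to find a $D$ for which this cannot happen. The idea of forcing an action to be trivial by means of wreath products inside the acting group comes from the study of group rings with simple augmentation ideals \cite{BHPS76}.

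\subsection{Actions of a large simple group}
\label{ssec:actions}
A \emph{$D$-group} is a group on which $D$ acts by automorphisms. A \emph{$D$-section} of it is the quotient of a $D$-invariant subgroup by a $D$-invariant normal subgroup.

Let $D$ be a non-trivial finite group and $q>|D|$ a prime. Let $E$ be the $\F_q$-vector space $\F_q[D]$, and put $\Gamma_q=E \rtimes \GL(E)$. We regard $D$ as a subgroup of $\GL(E)$ by left multiplication. The linear form which takes the coefficient of $1$ has trivial stabiliser in $D$, and $\GL(E)$ is transitive on non-zero linear forms. So for each non-zero linear form $\chi$ on $E$, there is a conjugate $D_\chi$ of $D$ in $\GL(E)$ in which $\chi$ has trivial stabiliser.

\begin{lemma}\label{lem:affine}
\begin{enumerate}
\item Let $r \neq q$ be a prime, and let $M$ be a finite $\F_r[\Gamma_q]$-module on which $E$ acts non-trivially. Then for some $\chi$, the algebra $\F_r[D_\chi]$ acts faithfully on $M$.
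\item Let $\Gamma_q$ act on a set $\Omega$, with $E$ acting non-trivially. Then for some $\chi$, the group $D_\chi$ has a regular orbit on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Extend scalars to an algebraic closure of $\F_r$. The module is then a direct sum of weight spaces for $E$. After a choice of primitive $q$-th root of unity, the weights are linear forms on $E$. Some non-zero weight $\chi$ occurs, with weight vector $m \neq 0$ say. The vectors $dm$ for $d \in D_\chi$ have different weights, and so are linearly independent. Thus no non-zero element of $\F_r[D_\chi]$ annihilates the extended module, and hence none annihilates $M$.

(2): Choose $\omega \in \Omega$ whose stabiliser $E_\omega$ in $E$ is a proper subspace, and a form $\chi \neq 0$ which vanishes on $E_\omega$. For $1 \neq d \in D_\chi$, let $T_d$ be the set of $t \in E$ such that $d$ fixes $t\omega$. If $t,t' \in T_d$, then $\omega$ is fixed by the elements $t^{-1}dt$ and $t'^{-1}dt'$ of $\Gamma_q$. Hence it is fixed by $(t^{-1}dt)(t'^{-1}dt')^{-1}$, which is the vector $(d-1)(t-t')$ of $E$. So the linear form $\chi(d-1)$ is constant on $T_d$. This form is non-zero because $d$ does not fix $\chi$, and therefore $|T_d| \leq |E|/q$. As $|D|<q$, some $t$ lies in none of the $T_d$, and the orbit of $t\omega$ is regular.
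\end{proof}

In the next proof we use the following consequence of the classification of finite simple groups, known as the Schreier conjecture (see \cite{Gor82}): the outer automorphism group of a finite simple group is soluble.

\begin{lemma}\label{lem:large}
For each non-trivial finite group $D$ there is a finite simple non-abelian alternating group $A$ with the following property. Whenever $A$ acts non-trivially on a finite group $K$, there are an embedding $D \to A$ and a prime $r$ such that $\F_r[D]$ is isomorphic to a $D$-section of a finite direct power of $K$.
\end{lemma}
\begin{proof}
Choose different primes $q,q'>|D|$, and a finite simple non-abelian alternating group $A$ containing both $\Gamma_q$ and $\Gamma_{q'}$. Every non-trivial action of $A$ is faithful.

Let $M$ be an $A$-section of $K$, of least order among those on which $A$ acts non-trivially. Suppose that $M$ had a proper non-trivial $A$-invariant normal subgroup. Then $A$ would act trivially on this subgroup and on the quotient, so that $[[M,A],A]=1$. The three subgroups lemma would give $[M,A']=1$, contradicting $A=A'$. So $M$ is characteristically simple, and there are three cases.

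Suppose that $M$ is an elementary abelian $r$-group. One of $q$ and $q'$ is different from $r$, so by lemma(\ref{lem:affine})(1) there is an embedding of $D$ for which $\F_r[D]$ acts faithfully on $M$. Then $\xi \mapsto (\xi m)_{m \in M}$ embeds $\F_r[D]$ in a finite power of $M$.

Suppose next that $M=\prod_{\omega \in \Omega} S_\omega$ with the $S_\omega$ non-abelian simple, and that $A$ permutes these factors non-trivially. By lemma(\ref{lem:affine})(2), for some embedding of $D$ there is an $\omega$ whose $D$-orbit is regular. Take $s \in S_\omega$ of prime order $r$. The images of $s$ under the elements of $D$ lie in different factors, and so they generate a $D$-subgroup isomorphic to $\F_r[D]$.

In the remaining case $A$ normalises each of the non-abelian simple factors, and acts faithfully on one of them, say $S$. Since $A$ is perfect and $\mathrm{Out}(S)$ is soluble, $A$ acts by inner automorphisms. So there is an embedding $\theta:A \to S$ such that $a$ acts as conjugation by $\theta(a)$. For the embedding $D \leq \Gamma_q \leq A$, the subgroup $\theta(E)$ is $D$-invariant and isomorphic to $\F_q[D]$.
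\end{proof}

\subsection{Identities with constants}
\label{ssec:identities}
A $D$-group $K$ \emph{satisfies} $w \in D*\Phi$ when $w$ is killed by every homomorphism $D*\Phi \to K \rtimes D$ which is the identity on $D$ and maps $\Phi$ into $K$. This property passes to $D$-sections and to finite direct powers. We write $y_1,y_2,\ldots$ for a basis of $\Phi$.

\begin{lemma}\label{lem:identities}
Under the hypotheses of proposition(\ref{prop:key}), there are a non-trivial finite group $D$ and a subset $\Sigma$ of $D*\Phi$ such that:
\begin{enumerate}
\item for each finite product $L=B \circ \cdots \circ B$ with $B$ cyclic, $\Sigma$ is killed by every homomorphism $D*\Phi \to D \circ L$ which is the identity on $D$ and maps $\Phi$ into $L$;
\item there is no prime $r$ for which $\F_r[D]$ satisfies all the elements of $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case} (a). By lemma(\ref{lem:variety}), the variety $\vV$ of the operation is proper and contains all abelian groups. For a prime $r$ put $W_1=\Z/r$ and $W_{k+1}=\Z/r \wr W_k$. Every finite $r$-group embeds in some $W_k$ by the Kaloujnine--Krasner theorem, and free groups are residually finite $r$-groups (see \cite{Neu67} for both facts). So not every $W_k$ lies in $\vV$. Hence there is a non-trivial finite group $D_r \in \vV$ with $\Z/r \wr D_r \notin \vV$.

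The group $\Z \wr D_2$ maps onto $\Z/2 \wr D_2$, and so some law of $\vV$ takes a non-trivial value in it. Since $D_2 \in \vV$, this value is a non-zero element of the base group $\Z[D_2]$. It stays non-zero modulo $r$ for all primes $r$ outside some finite set $\pi$. Put
\[ D = D_2 \times \prod_{r \in \pi} D_r \in \vV. \]
For each subgroup $H$ of $D$, the group $\Z/r \wr D$ contains $\Z/r \wr H$. Thus $\Z/r \wr D \notin \vV$ for every prime $r$.

Let $\Sigma$ consist of the elements $v(y_1d_1,\ldots,y_nd_n)$, where $v$ is a law of $\vV$ and $d_i \in D$. A $D$-group $K$ satisfies all of these iff $K \rtimes D \in \vV$, so (2) holds. Statement (1) holds because $D \circ L \in \vV$, by lemma(\ref{lem:variety})(2).

\emph{Case} (b). Let $X_1=\langle x_1 \rangle$ and $X_2=\langle x_2 \rangle$ have order $2$, and put $D=X_1 \circ X_2$. Let $m$ be the order of $g=x_1x_2$ in $D$, and let $\Sigma$ consist of the single element
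\[ w = (y_1^{-1}x_1y_1x_2)^m. \]
For $\ell \in L$, the assignment $x_1 \mapsto \ell^{-1}x_1\ell$ defines a homomorphism $X_1 \to X_1 \circ L$. Functoriality and associativity then give a homomorphism
\[ D = X_1 \circ X_2 \longrightarrow (X_1 \circ L) \circ X_2 = D \circ L \]
which sends $g$ to $\ell^{-1}x_1\ell x_2$. This proves (1).

In $\F_r[D] \rtimes D$, the value of $w$ at $y_1=\xi \in \F_r[D]$ is the element
\[ (1+g+\cdots+g^{m-1})(x_1-1)\,\xi \]
of $\F_r[D]$. Since $D$ maps onto $X_1 \times X_2$, the cosets $\langle g \rangle x_1$ and $\langle g \rangle$ are different. So this value is non-zero when $\xi$ is the unit of the group algebra, which proves (2).
\end{proof}

\begin{proof}[Proof of proposition(\ref{prop:key})]
Take $D$ and $\Sigma$ from lemma(\ref{lem:identities}), and take $A$ from lemma(\ref{lem:large}). Let $\varphi$ be a homomorphism from $G=A \circ B$ to a finite group. We must show that $\varphi(A)$ commutes with each element of $\varphi(B)$, so by functoriality we may assume that $B$ is cyclic.

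Let $K$ be the normal closure of $B$ in $G$, so that $G=K \rtimes A$. Any embedding $u:D \to A$ makes $K$ a $D$-group, and identifies $K \rtimes D$ with a subgroup of $G$. By lemma(\ref{lem:absorb}) with $Y=D$, each value of an element of $\Sigma$ on $K$ is the image of a value in $D \circ L$ of the kind considered in lemma(\ref{lem:identities})(1). Hence $K$ satisfies $\Sigma$. So does its quotient $\varphi(K)$, and so does every $D$-section of a finite power of $\varphi(K)$. By lemma(\ref{lem:identities})(2), none of these sections is isomorphic to $\F_r[D]$ for any prime $r$.

Since $u$ was arbitrary, lemma(\ref{lem:large}) shows that $A$ acts trivially on the finite group $\varphi(K)$, which contains $\varphi(B)$.
\end{proof}

\subsection{Operations satisfying Mal'tsev's postulate}

\begin{lemma}\label{lem:direct}
Let $\circ$ be an associative operation, on all groups or on finite groups, which satisfies Mal'tsev's postulate. If $A \circ \Z/2 = A \times \Z/2$ for some group $A$ containing an involution, then $\circ$ is the direct product.
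\end{lemma}
\begin{proof}
By Mal'tsev's postulate $\Z/2 \circ \Z/2$ is abelian. So in any product of two groups, each involution of the first factor commutes with each involution of the second. For a set $X$, finite or not, the group $\Sym(X)$ is generated by involutions. Hence $\Sym(X) \circ \Sym(Y)$ is the direct product for all $X$ and $Y$. Every group embeds in the symmetric group on its underlying set, and a further use of Mal'tsev's postulate completes the proof.
\end{proof}

\begin{theorem}\label{thm:finite}
The direct product is the only associative functorial operation on finite groups which satisfies Mal'tsev's postulate. It is also the only such operation on all groups for which $A \circ \Z/2$ is finite whenever $A$ is finite.
\end{theorem}
\begin{proof}
In both situations case (b) of proposition(\ref{prop:key}) applies. For the resulting alternating group $A$, the group $A \circ \Z/2$ is itself finite, and so it equals $A \times \Z/2$. Now apply lemma(\ref{lem:direct}).
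\end{proof}

\begin{remark}
The operation $F/C'C^p$ shows that associativity cannot be omitted from theorem(\ref{thm:finite}), and the free product shows that finiteness cannot. By theorem(\ref{thm:nonverbal}), it is not enough to assume Mal'tsev's postulate for the groups of any one finite exponent. We do not know whether functoriality can be omitted.
\end{remark}

Without a finiteness assumption, the same argument gives a necessary condition.

\begin{theorem}\label{thm:monster}
Let $\circ$ be an associative polyverbal operation which satisfies Mal'tsev's postulate, and which is neither the free nor the direct product. Then its variety is proper and contains a finitely generated infinite simple group. In particular, the product of sufficiently many copies of $\Z$ satisfies a non-trivial law and has an infinite simple quotient.
\end{theorem}
\begin{proof}
The variety $\vV$ is proper by lemma(\ref{lem:variety})(1). Take $A$ from case (a) of proposition(\ref{prop:key}), put $G=A \circ \Z/2$, and let $P$ be the kernel of $G \to A \times \Z/2$. Then $P \neq 1$ by lemma(\ref{lem:direct}). It is finitely generated, since it has finite index in a finitely generated group.

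A subgroup of finite index in $P$ contains a normal subgroup $G_0$ of finite index in $G$. By proposition(\ref{prop:key}) the two factors commute in $G/G_0$, and so $P \leq G_0$. Thus $P$ has no proper subgroup of finite index. Its quotient by a maximal normal subgroup is therefore a finitely generated infinite simple group.

Finally, $P$ lies in the normal closure of $\Z/2$. So by lemma(\ref{lem:absorb}) it lies in a homomorphic image of a finite product $\Z/2 \circ \cdots \circ \Z/2$, and this product belongs to $\vV$. Hence $P$ and its simple quotient belong to $\vV$. The last statement follows because the product of $n$ copies of $\Z$ is the free group of rank $n$ in $\vV$.
\end{proof}

\end{document}
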